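# Affine random walks on the torus: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Lakrec and Lindenstrauss proved a quantitative equidistribution theorem for random walks on the torus by affine maps, with constants independent of the translation parts. We deduce it, at full strength, from the statement of the earlier theorem for linear walks. The deduction takes about two pages and uses the Cauchy–Schwarz inequality, compactness of projective space, and Cramer's rule.

## 1. Introduction

### The theorem

Let $d\ge2$ and $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Norms and distances are Euclidean. Write $e(s)=e^{2\pi i s}$ and $\widehat\nu(a)=\int e(a\cdot z)\,d\nu(z)$.

Fix a finite probability space $(\Omega,\mathbb P)$ with all weights positive, and matrices $\gamma_\omega\in \mathrm{SL}_d(\mathbb Z)$ for $\omega\in\Omega$. Let $\Gamma$ be the group they generate, $\mu_0$ the law of $\gamma_\omega$, and $\lambda_1$ the top Lyapunov exponent of $\mu_0$. We assume throughout:

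**(H)** $\Gamma$ is strongly irreducible, that is, it preserves no finite union of nonzero proper subspaces of $\mathbb R^d$. Moreover, $\Gamma$ contains a proximal element or has connected Zariski closure.

Then $\lambda_1>0$ by [Fur]. Given $u\in(\mathbb T^d)^\Omega$, put $g_\omega(z)=\gamma_\omega z+u_\omega$, and let $\mu$ be the law of $g_\omega$.

**Theorem 1** ([HLL, Theorem 1.3]). *For each $\lambda\in(0,\lambda_1)$ there is $C=C(\gamma,\mathbb P,\lambda)>1$ with the following property. Let $u\in(\mathbb T^d)^\Omega$, $x\in\mathbb T^d$, $a\in\mathbb Z^d\setminus\{0\}$ and $t\in(0,\frac12)$. Suppose that*
$$|\widehat{\mu^{*n}*\delta_x}(a)|\ge t\qquad\text{for some } n\ge C\log(\|a\|/t).$$
*Then there are a positive integer $q\le(\|a\|/t)^C$ and $u'\in(\mathbb T^d)^\Omega$ such that, for every $\omega$,*
$$\operatorname{dist}(u_\omega,u'_\omega)\le e^{-\lambda n}\qquad\text{and}\qquad \gamma_\omega x+u'_\omega-x\in\tfrac1q\mathbb Z^d/\mathbb Z^d .$$

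The maps $z\mapsto\gamma_\omega z+u'_\omega$ then permute the finite set $x+\frac1q\mathbb Z^d/\mathbb Z^d$. So $(u',x)$ defines a finite orbit of height at most $Q=(\|a\|/t)^C$ in the sense of [HLL]. This gives their conclusion $d((u,x),\mathcal P_Q)\le e^{-\lambda n}$.

**Corollary 2** ([HLL, Theorem 1.2]). *For all $u$ and $x$, either $\mu^{*n}*\delta_x$ converges weakly to Haar measure, or the orbit of $x$ under the group generated by the $g_\omega$ is finite.*

### The input

The only result we quote in the proof of Theorem 1 is the earlier theorem on walks without translations.

**Theorem L** (Bourgain–Furman–Lindenstrauss–Mozes; He–de Saxcé). *For each $\lambda'\in(0,\lambda_1)$ there is $C_0=C_0(\mu_0,\lambda')>0$ with the following property. Let $z\in\mathbb T^d$, $a\in\mathbb Z^d\setminus\{0\}$, $s\in(0,\frac12)$ and $k\ge C_0\log(\|a\|/s)$. If $|\widehat{\mu_0^{*k}*\delta_z}(a)|\ge s$, then $z$ is within $e^{-\lambda'k}$ of a rational point with denominator at most $(\|a\|/s)^{C_0}$.*

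This is [BFLM, Theorem A] in the proximal case and [HS, Theorem 1.2] in the connected case. It does not matter whether (H) is imposed on the group or on the semigroup generated by the $\gamma_\omega$. The two have the same Zariski closure, and (H) depends only on that closure (for proximality, by [GM]).

Theorem L is deep, and we do not reprove it. Both earlier treatments of the affine problem, [Boy] and [HLL], also rest on it or on its proof. It does not apply to an affine walk viewed as a linear walk on a larger torus, because that action is reducible. The passage from linear to affine walks is the problem solved in [HLL], and we prove that passage in full.

### Previous work

Equidistribution of the Cesàro averages follows from Benoist and Quint [BQ]. Boyer [Boy] proved exponential equidistribution in the proximal case, under a Diophantine-type condition on the translations. He, Lakrec and Lindenstrauss [HLL] proved Theorem 1. They later removed the second sentence of (H) [HLL2].

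The simplest proof of Theorem 1 known to me is that of [HLL]. It divides the walk into three periods.

1. In the first period, it shows that the walk has no heavy ball unless it is close to a finite orbit. This needs a bound on atoms, which is obtained by reduction modulo primes. The proof uses Nori's strong approximation theorem, the expansion theorem of Salehi Golsefidy and Varjú [SGV], and an adaptation of the $L^4$ method of Lindenstrauss and Varjú [LV] (§3 and Appendix A of [HLL]).
2. In the second period, it carries this information to larger scales. This uses a Margulis function, an energy estimate and a checkerboard decomposition (§§4 and 6).
3. In the third period, it adapts the granulation and bootstrap arguments from the proofs of Theorem L to affine maps (§5).

### What is new

The statements above are those of [HLL]. The proof is new in two respects.

* **Lemma 3 replaces steps 2 and 3.** One application of Cauchy–Schwarz lets us use Theorem L as stated. It produces a ball of radius $e^{-\lambda'k}$ whose mass is bounded below independently of the number $k$ of steps. We can therefore take $k$ to be almost the whole length of the walk, and no middle period is needed.
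* **Lemma 5 replaces the arithmetic part of step 1**, including the whole appendix of [HLL]. We prove the bound on atoms directly over $\mathbb R$, by compactness.

The closing linear algebra in §4 follows an idea of [HLL, §3], and is written out in full.

Some ingredients have precedents. Boyer [Boy, §2] noted that translations affect only the phases of Fourier coefficients. He also obtained a concentration statement from the linear theorem, by way of $L^p$ estimates. Passing to differences to remove translations is used in [LV]. Deriving a spectral gap from Furstenberg's lemma is classical; see [Bek, §5.4] and the introduction of [BB], which also discusses uniform versions.

## 2. A large Fourier coefficient gives a heavy ball

**Lemma 3.** *For each $\lambda'\in(0,\lambda_1)$ there is $B=B(\mu_0,\lambda')>0$ such that the following holds for every $u$. Let $\nu$ be a probability measure on $\mathbb T^d$, let $a\in\mathbb Z^d\setminus\{0\}$ and $t\in(0,\frac12)$, and put $R=\|a\|/t$. If*
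$$k\ge B\log R\qquad\text{and}\qquad|\widehat{\mu^{*k}*\nu}(a)|\ge t,$$
*then some closed ball of radius $e^{-\lambda'k}$ has $\nu$-measure at least $R^{-B}$.*

*Proof.* Take $B=3+3(d+1)C_0$, with $C_0$ from Theorem L. Let $z\mapsto Gz+U$ be a random affine map with law $\mu^{*k}$, so that $G$ has law $\mu_0^{*k}$. Let $X$ and $Y$ have law $\nu$, with $X$, $Y$ and $(G,U)$ independent. Put
$$F(z)=\mathbb E\,e(a\cdot Gz)=\widehat{\mu_0^{*k}*\delta_z}(a).$$
By Cauchy–Schwarz,
$$t^2\le\Big|\mathbb E\big[e(a\cdot U)\,\widehat\nu(G^{\mathsf T}a)\big]\Big|^2\le\mathbb E\,|\widehat\nu(G^{\mathsf T}a)|^2=\mathbb E\,e\big(a\cdot G(X-Y)\big)=\mathbb E\,F(X-Y).$$
Hence $\mathbb E\,|F(X-y)|\ge t^2$ for some $y\in\mathbb T^d$. Since $|F|\le1$, the set
$$E=\{z\in\mathbb T^d:\ |F(z-y)|\ge t^2/2\}$$
has $\nu(E)\ge t^2/2$.

As $R\ge1/t>2$, we have $t^2/2\ge R^{-3}$ and $2\|a\|/t^2\le R^3$. So Theorem L applies with $s=t^2/2$. For every $z\in E$, it puts $z-y$ within $e^{-\lambda'k}$ of a rational point with denominator at most $R^{3C_0}$.

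There are at most $R^{3(d+1)C_0}$ such points in $\mathbb T^d$. Thus $E$ is covered by that many balls of radius $e^{-\lambda'k}$. One of them has measure at least $R^{-3-3(d+1)C_0}=R^{-B}$. ∎

## 3. Affine walks on $\mathbb R^d$ have small atoms

This section uses only strong irreducibility. We begin with a classical lemma of Furstenberg [Fur], and include its proof. Let $\mathrm P(V)$ denote the space of lines in a vector space $V$.

**Lemma 4.** *$\Gamma$ preserves no nonzero finite Borel measure on $\mathrm P(\mathbb R^d)$.*

*Proof.* Suppose $\sigma$ is such a measure. The group $\Gamma$ is infinite, since otherwise the orbit of a line would contradict strong irreducibility. As it consists of integer matrices, it contains a sequence $s_j$ with $\|s_j\|\to\infty$.

Passing to subsequences, assume that $s_j/\|s_j\|\to A$, and then that the subspaces $s_j(\ker A)$ converge to a subspace $V$. We have $A\ne0$ and $\det A=0$, so $V$ and $\operatorname{im}A$ are proper subspaces. Put $Z=\mathrm P(V)\cup\mathrm P(\operatorname{im}A)$.

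For a line $\ell\subset\ker A$, the lines $s_j\ell$ approach $\mathrm P(V)$. For any other line, $s_j\ell\to A\ell$. By invariance and dominated convergence,
$$\int\operatorname{dist}(\ell,Z)\,d\sigma(\ell)=\int\operatorname{dist}(s_j\ell,Z)\,d\sigma(\ell)\longrightarrow0 .$$
So $\sigma$ is carried by $Z$, and some proper subspace has positive mass.

Let $r<d$ be the least dimension of a subspace of positive mass. Distinct $r$-dimensional subspaces meet in null sets, so only finitely many have mass above any given positive number. Those of maximal mass therefore form a nonempty finite family. This family is permuted by $\Gamma$, contradicting strong irreducibility. ∎

For $v\in(\mathbb R^d)^\Omega$, consider the affine maps $h_\omega(z)=\gamma_\omega z+v_\omega$ of $\mathbb R^d$. For a word $w=(\omega_1,\dots,\omega_m)$, define
$$L_wv=h_{\omega_m}\cdots h_{\omega_1}(0)=\sum_{j=1}^m\gamma_{\omega_m}\cdots\gamma_{\omega_{j+1}}v_{\omega_j}.\tag{1}$$
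Put $D=d\,|\Omega|$ and identify $(\mathbb R^d)^\Omega$ with $\mathbb R^D$. Then $L_w$ is a $d\times D$ integer matrix that does not depend on $v$. Its entries have absolute value at most $m(\max_\omega\|\gamma_\omega\|)^m$.

**Lemma 5.** *There is $c=c(\gamma,\mathbb P)>0$ such that, for all $v\ne0$, all $y\in\mathbb R^d$ and all $m\ge1$,*
$$\mathbb P^{\otimes m}\{w:\ L_wv=y\}\le c^{-2}(1+c)^{-m}.$$

*Proof.* Let $\mathcal O$ be the orbit of $0$ under the group generated by the $h_\omega$. Since $v\ne0$, this orbit is not a single point. Hence every point of $\mathcal O$ is moved by some $h_\omega$. For a function $f$ on $\mathcal O$, write $h_\omega f=f\circ h_\omega^{-1}$. Norms and inner products of functions refer to counting measure.

*Step 1. There is $\kappa=\kappa(\gamma)>0$ such that, for every $v\neq0$ and every finitely supported probability measure $\rho$ on the corresponding orbit $\mathcal O$,*
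$$\max_\omega\|h_\omega\rho-\rho\|_1\ge\kappa.\tag{2}$$

Call the left side $\varepsilon$, and suppose $\varepsilon\le\frac13$. Given $z\in\mathcal O$, choose $\omega$ with $h_\omega^{-1}z\ne z$. Then
$$\rho(z)-\varepsilon\le\rho(h_\omega^{-1}z)\le1-\rho(z),$$
so $\rho(z)\le\frac23$.

Restrict $\rho\otimes\rho$ to pairs of distinct points, and push it forward by $(z,z')\mapsto\mathbb R(z-z')$. This gives a finitely supported measure $\sigma$ on $\mathrm P(\mathbb R^d)$, of total mass $1-\sum_z\rho(z)^2\in[\frac13,1]$. Since $h_\omega z-h_\omega z'=\gamma_\omega(z-z')$, we have for every $\omega$
$$\|\gamma_\omega\sigma-\sigma\|_1\le\|h_\omega\rho\otimes h_\omega\rho-\rho\otimes\rho\|_1\le2\varepsilon .$$

If no $\kappa$ worked in (2), there would be a sequence of pairs $(v,\rho)$ with $\varepsilon\to0$. The corresponding measures $\sigma$ all live on the compact space $\mathrm P(\mathbb R^d)$, where the action does not depend on $v$. A weak limit point of them would be $\Gamma$-invariant and have mass at least $\frac13$. This contradicts Lemma 4.

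*Step 2. Exponential decay.* Put
$$T=\sum_\omega\mathbb P(\omega)\,h_\omega,\qquad c=\frac{\kappa^2}{8}\min_\omega\mathbb P(\omega).$$
The probability we want to bound is $(T^m\delta_0)(y)$.

Let $f\ge0$ be finitely supported on $\mathcal O$, with $\|f\|_2=1$. By (2) for $\rho=f^2$ and Cauchy–Schwarz, some $\omega$ satisfies
$$\kappa\le\|(h_\omega f)^2-f^2\|_1\le2\|h_\omega f-f\|_2 .$$
Therefore
$$\langle Tf,f\rangle=1-\tfrac12\sum_\omega\mathbb P(\omega)\|h_\omega f-f\|_2^2\le1-c .$$
By scaling, $\langle Tf,f\rangle\le(1-c)\|f\|_2^2$ for every finitely supported $f\ge0$ on $\mathcal O$.

Apply this to $f=\sum_{j=0}^m(1+c)^jT^j\delta_0$. Pointwise, $f\le\delta_0+(1+c)Tf$. Taking the inner product with $f$ gives
$$\|f\|_2^2\le\|f\|_2+(1-c^2)\|f\|_2^2,$$
so $\|f\|_2\le c^{-2}$. Hence $(1+c)^m(T^m\delta_0)(y)\le f(y)\le c^{-2}$. ∎

## 4. Proof of Theorem 1

Put $\lambda'=(\lambda+\lambda_1)/2$ and $R=\|a\|/t>2$. Take $B$ from Lemma 3 and $c$ from Lemma 5. All implied constants below depend only on $\gamma$, $\mathbb P$ and $\lambda$.

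Let $m$ be the least positive integer such that
$$c^{-2}(1+c)^{-m}<R^{-B}.\tag{3}$$
Since $R>2$, we have $m=O(\log R)$. So if $C$ is large enough, then $n-m\ge B\log R$.

**Many approximate equations.** For each $\omega$, choose a lift $v_\omega\in\mathbb R^d$ of $g_\omega x-x$. Then $g_\omega(x+z)=x+\gamma_\omega z+v_\omega$ modulo $\mathbb Z^d$. By (1), the measure $\nu=\mu^{*m}*\delta_x$ is the law of $x+L_wv$ modulo $\mathbb Z^d$, where $w$ has law $\mathbb P^{\otimes m}$.

Apply Lemma 3 to $\nu$ with $k=n-m$. It gives a set $W\subset\Omega^m$ with $\mathbb P^{\otimes m}(W)\ge R^{-B}$ such that the points $x+L_wv$, for $w\in W$, lie in one ball of radius $e^{-\lambda'(n-m)}$ in $\mathbb T^d$. Fix $w_0\in W$. Then
$$\operatorname{dist}\big((L_w-L_{w_0})v,\ \mathbb Z^d\big)\le2e^{-\lambda'(n-m)}\qquad(w\in W).\tag{4}$$

**The equations have full rank.** Suppose a nonzero $\xi\in\mathbb R^D$ were annihilated by $L_w-L_{w_0}$ for every $w\in W$. Then $L_w\xi$ would take the single value $L_{w_0}\xi$ with probability at least $R^{-B}$. By (3), this contradicts Lemma 5 applied to $\xi$.

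So the rows of these matrices span $\mathbb R^D$. Choose $D$ independent rows. They form an invertible $D\times D$ integer matrix $M$, whose entries have absolute value at most $e^{O(m)}=R^{O(1)}$. By (4),
$$Mv=b+\eta,\qquad b\in\mathbb Z^D,\qquad\|\eta\|_\infty\le2e^{-\lambda'(n-m)}.$$

**Solving them.** Put $q=|\det M|\ge1$ and $v'=M^{-1}b$. By Cramer's rule, $qM^{-1}$ is an integer matrix with entries of absolute value at most $R^{O(1)}$. In particular, $v'\in\frac1q\mathbb Z^D$. Since also $e^{\lambda'm}\le R^{O(1)}$, there is $K=K(\gamma,\mathbb P,\lambda)$ such that
$$q\le R^K,\qquad\|v-v'\|=\|M^{-1}\eta\|\le R^Ke^{-\lambda'n}.$$

Enlarge $C$ so that $C\ge K$ and $C\ge K/(\lambda'-\lambda)$. Then $q\le R^C$, and $n\ge C\log R$ gives $\|v-v'\|\le e^{-\lambda n}$.

Finally, set $u'_\omega=u_\omega+v'_\omega-v_\omega$ modulo $\mathbb Z^d$. Then $\operatorname{dist}(u_\omega,u'_\omega)\le e^{-\lambda n}$, and $\gamma_\omega x+u'_\omega-x$ is the class of $v'_\omega\in\frac1q\mathbb Z^d$. This proves Theorem 1. ∎

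**Proof of Corollary 2.** Suppose $\mu^{*n}*\delta_x$ does not converge to Haar measure. By Weyl's criterion, there are $a\ne0$ and $t\in(0,\frac12)$ with $|\widehat{\mu^{*n}*\delta_x}(a)|\ge t$ for infinitely many $n$.

Apply Theorem 1 with $\lambda=\lambda_1/2$, and let $n\to\infty$ through these values. It follows that $(g_\omega x-x)_{\omega\in\Omega}$ is at distance zero from the finite set
$$\bigcup_{q\le(\|a\|/t)^C}\big(\tfrac1q\mathbb Z^d/\mathbb Z^d\big)^\Omega,$$
and hence belongs to it. For the corresponding $q$, every $g_\omega$ permutes the finite set $x+\frac1q\mathbb Z^d/\mathbb Z^d$. So the orbit of $x$ is finite. ∎

**Remark.** The second sentence of (H) was used only to quote Theorem L. That theorem is now known under strong irreducibility alone [HLL2, HS2]. With this input, the proof above gives Theorem 1 and Corollary 2 for every strongly irreducible $\Gamma$, without change.
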